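# Kähler–Einstein submanifolds connected by conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^N$ be a compact complex submanifold on which the Fubini–Study metric restricts to an Einstein metric. It is conjectured that $X$ is homogeneous. We treat, in every dimension, the case where any two points of some dense open subset of $X$ lie on a line or a smooth conic. We show that $X$ is then homogeneous or has affine canonical extension, and that in the second case all its lines are free. A recent characterisation of rational homogeneous spaces then gives the conjecture for these manifolds. The general conjecture remains open.

## 1. Introduction

Let $X\subset\mathbb P^N$ be a compact connected complex submanifold of dimension $n$, and let $\omega$ be the restriction of the Fubini–Study form. We call $X$ a *Kähler–Einstein submanifold* if $\operatorname{Ric}\omega=\lambda\omega$ for a constant $\lambda$. By a theorem of Hulin [Hul00] such a manifold is Fano. Many Fano manifolds carry a Kähler–Einstein metric, but one expects that this metric is almost never induced by an embedding:

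**1.1. Conjecture.** [LZ18, Ch. 4] *Every Kähler–Einstein submanifold $X\subset\mathbb P^N$ is homogeneous, i.e. its group of holomorphic isometries acts transitively.*

This is known for hypersurfaces [Che67], in codimension two [Tsu86] and for complete intersections [Han75]. Without assumptions on the embedding it is known in low dimension:

**1.2. Theorem.** [CL26], [Lee26, Thm. 1.1] *Conjecture 1.1 holds if $\dim X\le 3$.*

We consider a hypothesis that bounds neither the dimension nor the codimension:

> (C) There is a dense Zariski open set $X_0\subset X$ such that any two points of $X_0$ lie on a line or on a smooth conic contained in $X$.

For $y\in X$ let $H_y\subset\mathbb P^N$ be the hyperplane orthogonal to $y$.

**1.3. Theorem.** *Let $X\subset\mathbb P^N$ be a Kähler–Einstein submanifold satisfying* (C). *If $\mathcal O_X(1)$ does not generate $\operatorname{Pic}X$, then $X$ is homogeneous. If it does, then:*

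1. *for every $y\in X$ the complement $X\setminus H_y$ is isomorphic to $\mathbb C^n$;*
2. *the canonical extension of $X$ is an affine variety;*
3. *$X$ is covered by lines, and every line in $X$ is free.*

Let us describe the proof. The Einstein equation says that the projection of $X$ onto its tangent space at $y$ can ramify only along $H_y$. We therefore have étale maps $X\setminus H_y\to\mathbb C^n$, and we want to show that they are injective. For étale polynomial maps of degree two this is Wang's theorem [Wan80], which has a short proof by considering the midpoint of two points with the same image [BCW82]. We use a projective form of that argument, with a conic in place of the line joining the two points. This gives (1) and (2).

For (3) we thicken a non-free line to a formal surface on which it has negative self-intersection. The canonical extension has a section over this surface with poles only along the line, which is impossible for an affine variety. Statement (3) is an instance of the expected relation between canonical extensions and nefness of the tangent bundle [GW20, HP24].

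By (3) the lines form an unsplit family with smooth evaluation map, a *beautiful family* in the terminology of [OSW16]. The preprint [Hom26, Thm. 35.2] shows that a Fano manifold of Picard number one with such a family is rational homogeneous. We quote this result in the form in which it is applied in the proof of [Hom26, Thm. 37.1]. It is not used for Theorem 1.3, but the two corollaries depend on it.

**1.4. Corollary.** *Conjecture 1.1 holds for every submanifold satisfying* (C).

Condition (C) can be checked by counting dimensions. Let $C_x$ be the union of the lines in $X$ through $x$.

**1.5. Corollary.** *Let $X$ be a conic-connected Kähler–Einstein submanifold. Suppose that for general $x\in X$ and every $y\notin C_x\cup\{x\}$ the intersection $C_x\cap C_y$ has at most the expected dimension $2\lambda-n-2$. Then $X$ is homogeneous.*

These results fall short of Conjecture 1.1, even for conic-connected manifolds. The obstacle is explained in Remark 2.4.

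### Notation and terminology

Write $\mathbb P^N$ as the space of lines in a Hermitian vector space $V$. For a local holomorphic lift $s$ of $X$ to $V$ we have $\omega=i\partial\bar\partial\log|s|^2$, so $-K_X\equiv\lambda\,\mathcal O_X(1)$. We denote by $\hat T_x\subset V$ the $(n+1)$-dimensional cone over the embedded tangent space at $x$, and by $\overline X$ the conjugate manifold.

A rational curve is *free* if the pull-back of $T_X$ to its normalisation is nef. The manifold $X$ is *conic-connected* if two general points lie on a smooth conic in $X$.

**1.6. Definition.** The *canonical extension* $Z\to X$ is the bundle whose fibre over $x$ is the set of linear retractions of $\hat T_x$ onto the line $x\subset\hat T_x$.

Since $\operatorname{Hom}(\hat T_x/x,\,x)=\Omega_{X,x}$, this is an algebraic torsor under $\Omega_X$. It is the canonical extension of [GW20] for the class $c_1(\mathcal O_X(1))$.

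## 2. The polar projections

In this section $X$ is a Kähler–Einstein submanifold. For $y\in X$ set
$$\Lambda_y:=\mathbb P(\hat T_y^{\perp})\subset H_y ,$$
and let $\pi_y$ be the linear projection with centre $\Lambda_y$. It induces a morphism $X\setminus H_y\to\mathbb C^n$.

The first lemma is the polarisation of the Einstein equation in the sense of Calabi [Cal53], cf. [Lee26, Lemma 2.1]. We give a direct proof.

**2.1. Lemma.** *If $x\in X\setminus H_y$, then $\hat T_x\cap\hat T_y^\perp=0$. In particular $\pi_y\colon X\setminus H_y\to\mathbb C^n$ is étale.*

*Proof.* Choose local coordinates and local lifts $s$ near $x$ and near $y$. Put $s_0=s$ and $s_i=\partial_i s$, and define
$$P(x,y):=\langle s(x),s(y)\rangle,\qquad G(x,y):=\det\big(\langle s_i(x),s_j(y)\rangle\big)_{0\le i,j\le n}.$$
These are holomorphic sections of line bundles on $X\times\overline X$. Neither vanishes at any point of the diagonal. We have to show that $G\ne0$ wherever $P\neq0$.

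Let $\partial',\partial''$ be the holomorphic differentials along the two factors. Changing coordinates or lifts multiplies $P$ and $G$ by products of functions of one variable. Hence
$$\Theta:=\partial'\partial''\log G-(n+1-\lambda)\,\partial'\partial''\log P$$
is a globally defined meromorphic form. On the diagonal we have $G=P^{n+1}\det(\omega_{i\bar j})$, so the coefficients of $\Theta$ vanish there by the Einstein equation. The diagonal is totally real of maximal dimension, so $\Theta=0$.

Suppose that $R$ is a component of $\{G=0\}$, of multiplicity $e>0$, that is not contained in $\{P=0\}$. Since $R$ does not meet the diagonal, it is not the preimage of a divisor on either factor. Thus it dominates both factors. By generic smoothness, a local equation $r$ of $R$ satisfies $\partial' r\ne0$ and $\partial''r\neq0$ at a general point. Then $\Theta$ has a double pole along $R$, with leading term $-e\,\partial'r\wedge\partial''r/r^2$. This is a contradiction. ∎

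We now come to the analogue of the midp* argument.

**2.2. Lemma.** *Let $y\in X$, and let $x\neq x'$ be points of $X\setminus H_y$ that lie on a line or a smooth conic $C\subset X$. Then $\pi_y(x)\ne\pi_y(x')$.*

*Proof.* Otherwise the line $\overline{xx'}$ meets $\Lambda_y$ in a point $c$. We have $c\neq x,x'$, since $c\in H_y$. If $C$ is a line, then $c\in\mathbb P(\hat T_x)$, which contradicts Lemma 2.1.

Suppose that $C$ is a smooth conic. The line $\overline{xx'}$ meets $C$ only in $x$ and $x'$, so $c\notin C$. Hence two lines through $c$ are tangent to $C$, at points $m_1$ and $m_2$, and $c,m_1,m_2$ span the plane of $C$. We have $c\in\mathbb P(\hat T_{m_i})\cap\Lambda_y$, so $m_i\in H_y$ by Lemma 2.1. Thus $H_y$ contains the plane of $C$, although $x\notin H_y$. ∎

Let $U\subset X\times\overline X$ be the complement of the ample divisor $\{P=0\}$. It is a smooth affine variety of dimension $2n$. We define a morphism over $X$,
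$$\Phi\colon U\to Z,$$
by sending $(x,y)$ to the retraction $\hat T_x\to x$ with kernel $\hat T_x\cap y^\perp$.

This retraction is given by the linear form $\langle\,\cdot\,,y\rangle|_{\hat T_x}$, taken up to a scalar. That form depends only on the class of $y$ modulo $\hat T_x^\perp$, and determines it. Thus $\Phi$ restricts over $x$ to the complex conjugate of $\pi_x\colon X\setminus H_x\to\mathbb C^n$.

**2.3. Proposition.** *If $X$ satisfies* (C), *then $\Phi$ is an open immersion. If moreover $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O_X(1)$, then $\Phi$ is an isomorphism.*

*Proof.* By Lemma 2.1 the morphism $\Phi$ is étale on every fibre over $X$, so it is étale.

The image of $\{(x,y)\in U\mid y\notin X_0\}$ has dimension less than $2n$. Hence all preimages of a general point of $Z$ have their second coordinate in $X_0$. By (C) and Lemma 2.2 there is at most one such preimage. So $\Phi$ is birational, and it is an open immersion by Zariski's main theorem.

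Assume now that $\mathcal O_X(1)$ generates $\operatorname{Pic}X$, and fix $x\in X$. Then $X\cap H_x$ is a prime divisor, so every invertible regular function on $X\setminus H_x$ is constant. On the other hand $\pi_x$ identifies $X\setminus H_x$ with an affine open subset of $\mathbb C^n$. If the complement were non-empty, it would be a hypersurface, and its equation would be a non-constant invertible function on $X\setminus H_x$. Thus $\pi_x$ is surjective for every $x$. ∎

**2.4. Remark.** On a conic-connected manifold any two points lie on a connected curve of degree at most two, but this curve may be a pair of lines. In that case the proof of Lemma 2.2 shows only that the node lies on $H_y$. We do not know how to exclude this configuration, which is the reason for assuming (C).

## 3. Lines and the canonical extension

The Einstein equation plays no role in this section.

**3.1. Proposition.** *Let $X\subset\mathbb P^N$ be a projective manifold whose canonical extension $Z$ is affine. Then every line in $X$ is free.*

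*Proof.* Let $\ell\subset X$ be a line. Its normal bundle is a subbundle of $\mathcal O(1)^{\oplus(N-1)}$, so
$$T_X|_\ell\simeq\mathcal O(2)\oplus\bigoplus_{i=1}^{n-1}\mathcal O(a_i),\qquad a_i\le1. \tag{1}$$
Suppose that $\ell$ is not free, and set $a:=-\min_i a_i\geq1$.

*Step 1. A formal surface.* Let $S$ be the total space of $\mathcal O_\ell(-a)$, let $E\simeq\ell$ be its zero section with ideal $\mathcal I$, and let $\hat S$ be the completion of $S$ along $E$. Then
$$\mathcal I^k/\mathcal I^{k+1}\simeq\mathcal O(ka),\qquad \mathcal O_S(E)|_E\simeq\mathcal O(-a).$$

Let $v\in H^0(\ell,T_X|_\ell(a))$ be the inclusion of a direct summand $\mathcal O(-a)$ in (1). We view $v$ as a map $\Omega_X|_\ell\to\mathcal I/\mathcal I^2$. Adding this derivation to the composition $S\to\ell\subset X$, we obtain a morphism from the first infinitesimal neighbourhood of $E$ to $X$.

Since $X$ is smooth, the obstructions to extending this morphism to higher order lie in $H^1(\ell,T_X|_\ell(ka))$ for $k\ge2$. These groups vanish by the choice of $a$. We thus get a morphism
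$$f\colon\hat S\to X .$$
Set $\mathcal E:=f^*\Omega_X$. By construction, in the splitting $\Omega_S|_E=K_\ell\oplus\mathcal I/\mathcal I^2$, the second component of $df|_E\colon \Omega_X|_\ell\to\Omega_S|_E$ is $v$.

*Step 2. The map $H^1(\hat S,\mathcal E)\to H^1(\hat S,\mathcal E(E))$ is zero.* By (1), every summand of $\Omega_X|_\ell(ka)$ has degree at least $-1$ when $k\geq1$. So $H^1(\ell,\mathcal I^k\mathcal E/\mathcal I^{k+1}\mathcal E)=0$ for $k\ge 1$. The cohomology of $\hat S$ is the inverse limit of the cohomology of the infinitesimal neighbourhoods of $E$, because these groups are finite-dimensional. Using (1) once more, we see that both maps in
$$H^1(\hat S,\mathcal E)\to H^1(\ell,\Omega_X|_\ell)\to H^1(\ell,K_\ell)\simeq\mathbb C \tag{2}$$
are isomorphisms. It is therefore enough to show that the coboundary map
$$\delta\colon H^0(\ell,\Omega_X|_\ell(-a))=H^0(E,\mathcal E(E)|_E)\to H^1(\hat S,\mathcal E)$$
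is not zero.

Let $\alpha\in H^0(\ell,\Omega_X|_\ell(-a))$ be the projection onto the chosen summand, so that $\alpha(v)=1$. Let $\eta_i$ be fibre coordinates on $S$ over an open cover of $\ell$. The forms $d\eta_i/\eta_i$ glue to a section of
$$\Omega_S(E)|_E\simeq\mathcal O(-2-a)\oplus\mathcal O ,$$
and this section spans the space of global sections. Since $\alpha(v)=1$, it is the image of $\alpha$ under $df$.

The coboundary of this section is, up to sign, the cocycle $d\log(\eta_i/\eta_j)$. Its image in $H^1(\ell,K_\ell)$ is the Chern class of $\mathcal O(-a)$, which is not zero. The composition (2) factors through $df\colon H^1(\hat S,\mathcal E)\to H^1(\hat S,\Omega_{\hat S})$. Hence $\delta(\alpha)\neq0$ by functoriality of the coboundary.

*Step 3. Conclusion.* The pull-back $f^*Z$ is a torsor under $\mathcal E$. By Step 2 the induced torsor under $\mathcal E(E)$ is trivial. In other words, $f^*Z$ has a section $\sigma$ whose affine fibre coordinates have at most simple poles along $E$, and no other poles.

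Let $F\in\mathcal O(Z)$. It is a polynomial on each fibre, of degree at most some fixed $k$. So $F\circ\sigma\in H^0(\hat S,\mathcal O_{\hat S}(kE))$. The bundles $\mathcal O_S(jE)|_E\simeq\mathcal O(-ja)$ have no sections for $j\geq1$, so in fact $F\circ\sigma\in H^0(\hat S,\mathcal O_{\hat S})$.

Let $W\subset X$ be an affine open set over which $Z$ is trivial. The graph morphism $Z|_W\to W\times Z$ is a closed immersion of affine varieties. Thus each fibre coordinate of $Z|_W$ is a finite sum $\sum g_jF_j$ with $g_j\in\mathcal O(W)$ and $F_j\in\mathcal O(Z)$. It follows that $\sigma$ has no pole at all. Then $\sigma(E)$ is a complete curve in the affine variety $Z$, a contradiction. ∎

## 4. Proof of Theorem 1.3 and its corollaries

We use Matsushima's theorem [Mat57]: on a Kähler–Einstein Fano manifold, the Lie algebra of holomorphic vector fields is the complexification of the Lie algebra of Killing fields. It has two consequences.

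- The group $\operatorname{Aut}^0(X)$ is reductive.
- If $X$ is rational homogeneous, the isometry group contains a maximal compact subgroup of $\operatorname{Aut}^0(X)$, and so acts transitively.

*Proof of Theorem 1.3.* If two general points of $X$ lie on a line in $X$, then $X$ is a linear space and the statement is clear. So we may suppose that $X$ is conic-connected.

We apply the classification of Ionescu and Russo [IR10, Thm. 2.2] to the embedding by the complete linear system $|\mathcal O_X(1)|$. It says that either $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O_X(1)$ and $X$ has index at least $(n+1)/2$, or $X$ is one of the following:

- (a) the second Veronese embedding of $\mathbb P^n$;
- (b) the blow-up of $\mathbb P^n$ along a linear subspace of codimension at least two, embedded by the quadrics through that subspace;
- (c) a Segre product $\mathbb P^p\times\mathbb P^q$;
- (d) a smooth hyperplane section of a Segre product with $p,q\geq2$.

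*1st case. $X$ belongs to this list.* In (a) and (c) the manifold is rational homogeneous. In (b) the group $\operatorname{Aut}^0(X)$ is a proper parabolic subgroup of $\mathrm{PGL}_{n+1}$. It is not reductive, so this case does not occur. In (d) we have $-K_X=\mathcal O(p,q)|_X$, and this class is proportional to $\mathcal O(1,1)|_X$. Hence $p=q$, and $X$ is the manifold of point–hyperplane flags in $\mathbb P^p$. Thus $X$ is homogeneous in all cases that occur.

*2nd case. $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O_X(1)$ and $\lambda\ge(n+1)/2$.* By Proposition 2.3 the morphism $\Phi\colon U\to Z$ is an isomorphism. This proves (1) and (2). By Proposition 3.1 every line in $X$ is free.

It remains to see that $X$ contains a line, since the deformations of a free line cover $X$. If there were none, every rational curve would have anticanonical degree at least $2\lambda\geq n+1$. A Fano manifold with this property is $\mathbb P^n$ [CMSB02]. Yet $\mathbb P^n$, embedded by a generator of its Picard group, contains lines. ∎

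*Proof of Corollary 1.4.* By Theorem 1.3 we may suppose that $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O_X(1)$, that $X$ contains lines, and that all of them are free.

Let $M$ be a component of the Hilbert scheme of lines, and let $q\colon\mathcal U\to X$ be the evaluation map of the universal family. By freeness, $M$ is a projective manifold and $q$ is smooth, hence surjective. The fibres of $q$ are connected, because a Fano manifold is simply connected. A family of lines is unsplit, so this family is beautiful.

By [Hom26, Thm. 35.2] the manifold $X$ is rational homogeneous, and we conclude by Matsushima's theorem. ∎

*Proof of Corollary 1.5.* Choose a component of the space of two-pointed genus zero stable maps of degree two to $X$ that dominates $X\times X$. It is proper and has dimension at least $2\lambda+n-1$. So its fibre over every pair $(x,y)$ is non-empty, of dimension at least $2\lambda-n-1$.

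Let $x$ be general and $y\notin C_x\cup\{x\}$. A stable map over $(x,y)$ is either a smooth conic or a pair of lines meeting at a point of $C_x\cap C_y$. In the second case it is determined by that point. By hypothesis these maps do not fill the fibre, so $x$ and $y$ lie on a smooth conic. Thus (C) holds, and Corollary 1.4 applies. ∎

**4.1. Example.** Condition (C) does not by itself force homogeneity of the underlying variety. Two points of the Cayley plane $E_6/P_1\subset\mathbb P^{26}$ that are not joined by a line in it lie on a smooth quadric of dimension $8$ contained in it. A linear section of codimension $k\le3$ cuts this quadric in a quadric of rank at least $10-2k\ge4$. On such a quadric, any two points lie on a line or a smooth conic contained in the quadric. Hence every smooth linear section of $E_6/P_1$ of codimension at most three satisfies (C), and so does every isomorphic linear projection of it.
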